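\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\En}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Off}{\mathfrak{R}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\pred}{\widehat{y}}
\newcommand{\inner}[1]{\left\langle #1 \right\rangle}
\newcommand{\ind}[1]{{\bf 1}\left\{#1\right\}}

\begin{document}

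\title{Sequential Probability Assignment with Binary Alphabets:\\ Minimax Regret up to Universal Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax regret of sequential probability assignment, with binary outcomes and adversarial side information, up to universal constant factors for every class of experts and every horizon. The answer is an offset sequential Rademacher complexity in which each round carries a weight. The weights average to at most one, and each is capped by the inverse variance of the corresponding center. The result needs no growth condition on the entropy and no truncation of the experts, and it loses no logarithmic factor or additive term. It extends to constraints on side information that allow deletion and repetition, and we show that it fails for general constraints.

The same proof gives a chaining bound without logarithmic factors, valid under arbitrary constraints. By a separate argument, we show that the minimax regret of linear experts in a Hilbert ball lies between $\sqrt n-1/2$ and $\sqrt n$.
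\end{abstract}

\section{Introduction}

We consider the following game of $n$ rounds. In round $t$, Nature reveals a context $x_t\in\X$, the forecaster announces $\pred_t\in[0,1]$, and Nature reveals a bit $y_t$. The forecaster loses $-\log\pred_t[y_t]$, where for $a\in[0,1]$ we write $a[1]=a$ and $a[0]=1-a$. Given a nonempty class $\F$ of experts $f:\X\to[0,1]$, the \emph{regret} is
$$\sup_{f\in\F}\sum_{t=1}^n\log\frac{f(x_t)[y_t]}{\pred_t[y_t]}.$$

As in \cite{RS15}, the context may be restricted to a known nonempty set $\X_t(x_{1:t-1},y_{1:t-1})\subseteq\X$. The basic case is $\X_t=\X$. More generally, we call the constraints \emph{stable} if $\X_t=\{x:(x_1,\ldots,x_{t-1},x)\in\cS\}$ for a family $\cS$ of finite sequences that is closed under deleting a term and under duplicating a term in place. Unrestricted contexts are stable, and so are contexts required to be nondecreasing in a preorder.

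The minimax regret $V_n(\F)$ is the least $R$ for which some forecaster guarantees $\prod_t f(x_t)[y_t]\le e^R\prod_t\pred_t[y_t]$ for all $f\in\F$ and all admissible plays. A \emph{tree} $\x$ of depth $n$ is a sequence of maps $\x_t(y)=\x_t(y_{1:t-1})$, and it is \emph{consistent} if it obeys the constraints on every path $y$. Then
\begin{align}
\label{eq:shtarkov}
V_n(\F)=\sup_{\x}\log S(\F,\x),\qquad S(\F,\x)=\sum_{y\in\{0,1\}^n}\sup_{f\in\F}\prod_{t=1}^n f(\x_t(y))[y_t],
\end{align}
with the supremum over consistent trees. This form of Shtarkov's identity \cite{Sht87} is due to Liu, Attias and Roy \cite{LAR24}; the Appendix recalls the argument. It is exact, but a supremum of products is hard to estimate. One would like an additive complexity of $\F$, to which the tools of empirical process theory apply.

Our starting point is the work of Rakhlin and Sridharan \cite{RS15}. After truncating the experts to $[\delta,1-\delta]$, they bounded $V_n(\F)$ from above by an offset martingale process, and then by sequential covering numbers. They bounded it from below by a different offset process, and asked for the gap to be closed. The upper bound was sharpened in \cite{FKLMS18}. Bilodeau, Foster and Roy \cite{BFR20} proved a bound of order $\inf_\gamma\{n\gamma+H_\infty(\gamma)\}$, where $H_\infty$ is the sequential entropy (see also \cite{WHGS22}), and showed that $H_\infty$ does not determine the rate. The closest result to ours is that of Jia, Polyanskiy and Rakhlin \cite{JPR25}, who use the sequential entropy of the square roots of the probabilities. When this entropy grows as $\gamma^{-q}$ with $q\le2$, their bounds match up to logarithmic factors. For $q>2$ they match for classes with values in $[7/16,9/16]$, and in general they differ by a power of $n$.

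We close the gap for all classes. Theorem~\ref{thm:main} shows that, under stable constraints, a single offset Rademacher complexity bounds $V_n(\F)$ from both sides with universal constants. Theorem~\ref{thm:chaining}, which holds under arbitrary constraints, removes the logarithmic factors from the binary-alphabet bound of \cite{JPR25} and every factor $1/\delta$ from the bound of \cite{RS15}. Theorem~\ref{thm:ball} determines the regret for the Hilbert ball to within an additive $1/2$.

Two limitations should be noted. The stability assumption cannot be dropped from Theorem~\ref{thm:main}, as Section~\ref{sec:constraints} shows. Also, the constant in our general upper bounds is very large, and we have not tried to reduce it.

Chaining bounds for the logarithmic loss go back to \cite{OH99,CL99}. Sequential covers and sequential chaining were developed in \cite{RST15}, and offset sequential complexities in \cite{RS14}. For Gaussian location models without side information, a characterization of minimax regret up to universal constants was given by Mourtada \cite{Mou23}.

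\section{Weighted Offset Complexity}
\label{sec:complexity}

Let $\epsilon_1,\ldots,\epsilon_n$ be independent fair signs. We index trees by signs through $\epsilon_t=2y_t-1$. The letter $C$ denotes a universal constant.

\begin{definition}
\label{def:offset}
The \emph{weighted offset complexity} of $\F$ is
$$\Off_n(\F)=\sup_{\x,\bmu,\w}\En\sup_{f\in\F}\sum_{t=1}^n\Big[\epsilon_tZ_t(f)-\tfrac12Z_t(f)^2\Big],\qquad Z_t(f)=\w_t(\epsilon)\big(f(\x_t(\epsilon))-\bmu_t(\epsilon)\big).$$
Here $\x$ is a consistent tree, $\bmu$ is a $[0,1]$-valued tree, and $\w$ is a nonnegative tree such that, on every path,
\begin{align}
\label{eq:weights}
\sum_{t=1}^n\w_t\le n\qquad\text{and}\qquad \w_t\,\bmu_t(1-\bmu_t)\le1\quad\text{for all }t.
\end{align}
\end{definition}

\begin{theorem}
\label{thm:main}
Suppose the contexts are unrestricted or, more generally, the constraints are stable. For every nonempty $\F\subseteq[0,1]^\X$ and every $n\ge1$,
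$$\tfrac1{32}\,\Off_n(\F)\le V_n(\F)\le C\,\Off_n(\F).$$
\end{theorem}

With $\w\equiv1$, Definition~\ref{def:offset} gives the offset complexity used for the square loss in \cite{RS14}. The effect of the unbounded logarithm is thus carried entirely by the weights. To interpret them, suppose that a context is shown $w$ times and that ones have probability near $\mu$, with $w\mu\le1$. Whether a one appears is then a single bit whose bias changes by about $w(f(x)-\mu)$ under expert $f$. The first condition in \eqref{eq:weights} charges $w$ rounds for this bit. In Section~\ref{sec:lower} we turn this observation into the lower bound.

The upper bound rests on three lemmas. They use a more flexible version of the process in Definition~\ref{def:offset}.

\begin{definition}
\label{def:walk}
A \emph{walk} on a tree $\x$ is a random sequence of steps $i=1,\ldots,N$, defined on a finite probability space with a filtration $(\G_i)_{i\ge0}$. Step $i$ consists of a node of $\x$, with label $x_i$, a center $\mu_i\in[0,1]$, a weight $w_i\ge0$ with $w_i\mu_i(1-\mu_i)\le1$, and a multiplier $\xi_i\in[-1,1]$. We require that:
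\begin{itemize}
\item each node is equal to, or a descendant of, the previous one;
\item the event $\{N\ge i\}$, the $i$th node, $\mu_i$ and $w_i$ are $\G_{i-1}$-measurable;
\item $\xi_i$ is $\G_i$-measurable and $\En[\xi_i\mid\G_{i-1}]=0$.
\end{itemize}
The \emph{duration} of the walk is $T=\sum_{i\le N}\max\{1,w_i\}$. Its \emph{value} is
$$\En\sup_{f\in\F}\sum_{i\le N}\Big[\xi_iZ_i(f)-\tfrac12Z_i(f)^2\Big],\qquad Z_i(f)=w_i(f(x_i)-\mu_i).$$
\end{definition}

\begin{lemma}
\label{lem:epochs}
Under stable constraints, every walk on a consistent tree has value at most $\Off_n(\F)(1+3\En T/n)$.
\end{lemma}

The main step is to simulate one round of the game by coins whose log-odds are \emph{linear} in the expert's prediction. Fix the constants
$$\eta=2^{-76},\qquad \theta=3\cdot2^{-23}.$$
A \emph{test} tosses $m\ge0$ independent Bernoulli$(q)$ coins $B_1,\ldots,B_m$, where $0<q<1$, and outputs a bit $Y$ determined by them. It also has a real \emph{slope} $v$, and its \emph{cost} is $\tau=m\max\{1,|v|\}$. Given a center $p$, the \emph{score} of a prediction $a\in[0,1]$ is
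\begin{align}
\label{eq:score}
\Lambda(a)=\prod_{i=1}^m\frac{e^{B_iu-\eta u^2}}{1-q+qe^u},\qquad u=v(a-p).
\end{align}
This is the likelihood ratio for a shift of the log-odds by $u$, multiplied by a discount $e^{-m\eta u^2}$. The discount will become the offset.

\begin{lemma}
\label{lem:simulation}
Let $p\in(0,1)$ and $\bar p=\min\{p,1-p\}$. There is a random test, drawn from a finite list, such that $|v|\le1/\bar p$, $\tau\le1/\bar p$, $\En\tau\le1$, and
$$\En\big[\ind{Y=y}\Lambda(a)\big]\ge p[y]^{1-\theta}\,a[y]^{\theta}\qquad\text{for all }a\in[0,1],\ y\in\{0,1\}.$$
\end{lemma}

The difficulty is that $a/p$ is unbounded, while the discount makes a coin useless once $|u|$ is large. We therefore use a separate test for each scale of $a/p$. Tests at coarser scales toss more coins, but their slopes decrease geometrically, so the expected cost stays bounded. A change of measure then converts the product of the scores into a walk.

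\begin{lemma}
\label{lem:reduction}
Let $\x$ be any tree of depth $n$ and let $R>0$. If every walk on $\x$ has value at most $R(1+\En T/n)$, then
$$\log S(\F,\x)\le\frac{5R}{2\eta\theta}.$$
\end{lemma}

By Lemma~\ref{lem:epochs}, any $R>3\Off_n(\F)$ may be used in Lemma~\ref{lem:reduction}. Together with \eqref{eq:shtarkov}, this proves the upper bound in Theorem~\ref{thm:main}.

\section{Covering Numbers and Rademacher Averages}
\label{sec:covering}

Let $d$ be a metric on $[0,1]$. Following \cite{RST15}, a set of $[0,1]$-valued trees is a \emph{$\rho$-cover} of $\F$ on $\x$ if, for every $f\in\F$ and every path $y$, it contains a tree $\bv$ with $\max_td(f(\x_t(y)),\bv_t(y))\le\rho$. We write $H_\infty(\rho)$ for the logarithm of the smallest size of a $\rho$-cover when $d(a,b)=|a-b|$. We write $H_\sq(\rho)$ for the same quantity in the metric of \cite{JPR25},
$$d_\sq(a,b)=\max\Big\{\big|\sqrt a-\sqrt b\big|,\ \big|\sqrt{1-a}-\sqrt{1-b}\big|\Big\}.$$
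The multipliers of a walk are bounded, so its value is controlled by ordinary sub-Gaussian chaining. Lemma~\ref{lem:reduction} then gives the following result.

\begin{theorem}
\label{thm:chaining}
For every class $\F$, every tree $\x$ of depth $n$, and all $0<\alpha\le\gamma$,
\begin{align}
\label{eq:chain_sq}
\log S(\F,\x)\le C\Big(H_\sq(\gamma)+n\alpha+\sqrt n\int_\alpha^\gamma\sqrt{H_\sq(\rho)}\,d\rho\Big).
\end{align}
If the experts take values in $[\delta,1-\delta]$, then also
\begin{align}
\label{eq:chain_delta}
\log S(\F,\x)\le C\Big(H_\infty(\gamma)+n\alpha+\sqrt{\frac n\delta}\int_\alpha^\gamma\sqrt{H_\infty(\rho)}\,d\rho\Big).
\end{align}
\end{theorem}

By \eqref{eq:shtarkov}, these are bounds on $V_n(\F)$ under arbitrary constraints. For comparison, Theorems 1 and 4 of \cite{RS15} give, for experts in $[\delta,1-\delta]$, a bound of order
$$\frac{H_\infty(\gamma)}{\delta}+\frac{n\alpha}{\delta}+\sqrt{\frac n\delta}\int_\alpha^\gamma\sqrt{H_\infty(\rho)}\,d\rho+\frac1\delta\int_\alpha^\gamma H_\infty(\rho)\,d\rho+n\delta\log\frac1\delta.$$
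Inequality \eqref{eq:chain_sq} was proved in \cite{JPR25} with additional logarithmic factors. If $H_\sq(\rho)=O(\rho^{-q})$ uniformly over trees, it gives $V_n(\F)=O(n^{q/(q+2)})$ for $q<2$ and $V_n(\F)=O(n^{1-1/q})$ for $q>2$.

Theorem~\ref{thm:main} can also be used without covering numbers. Let $\Rad_m(\F)=\sup_\x\En\sup_{f\in\F}\sum_{t\le m}\epsilon_tf(\x_t(\epsilon))$ be the sequential Rademacher complexity over consistent trees, with $\Rad_0=0$.

\begin{corollary}
\label{cor:rademacher}
Under stable constraints, for every $W>0$,
$$V_n(\F)\le C\Big(\frac nW+\int_0^W\Rad_{\min\{n,\lfloor n/s\rfloor\}}(\F)\,ds\Big).$$
In particular, if $\Rad_m(\F)=O(m^{1-1/q})$ with $q\ge2$, then $V_n(\F)=O(n^{q/(q+1)})$.
\end{corollary}

A comparison of this kind, with logarithmic factors, appears in \cite[Example 1]{BFR20}.

\section{Example: Constraints That Are Not Stable}
\label{sec:constraints}

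We show that Theorem~\ref{thm:main} does not extend to arbitrary constraints. Let $n=3m$ and $\X=\{0,1,\ldots,2m\}$. The context is forced to be $0$ in the first $m$ rounds. In a round $t>m$, it is $t-m$ if $y_1=\cdots=y_m=1$, and $0$ otherwise. Let $\F_a$ consist of all $f$ with $f(0)=1/2$ and $|f(i)-1/2|\le a$ for $i\ge1$. By \eqref{eq:shtarkov},
$$V_n(\F_a)=\log\big(1-2^{-m}+2^{-m}(1+2a)^{2m}\big),$$
and therefore
$$V_n(\F_{1/4})\ge m\log(9/8),\qquad V_n(\F_{1/8})\le(25/32)^m.$$
In Definition~\ref{def:offset}, the terms with context $0$ do not depend on $f$ and have nonpositive mean. The other terms are at most $1/2$ each and occur with probability $2^{-m}$. Hence $\Off_n(\F_{1/4})\le m2^{-m}$, although the regret is linear.

The obstruction is not particular to $\Off_n$. The class $\F_{1/8}$ is obtained from $\F_{1/4}$ by halving all distances from $1/2$, and this changes the regret by an exponential factor. So no complexity that changes by a bounded factor under such a rescaling can characterize regret for all constraints.

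Repetition matters even when the constraints ignore the outcomes. Take $\X_t=\{t\}$ and let $\F$ consist of the indicators of the points $1,\ldots,n$. Then $V_n(\F)=\log n$. Let $c_t=\epsilon_tZ_t(0)-Z_t(0)^2/2$ be the term of the zero function. The supremum over $\F$ in Definition~\ref{def:offset} is at most $1/2+\max_i\sum_{t\ne i}c_t$. The terms with $|Z_t(0)|>2$ are negative and may be discarded. The others are at least $-4$ and have nonpositive conditional mean. Thus $\Off_n(\F)\le9/2$.

\section{Example: Linear Prediction}
\label{sec:linear}

The first example shows the role of the weights. Let $\X$ be the set of nonnegative vectors in the unit ball of $\ell_2$, and let $\F=\{x\mapsto\inner{u,x}:u\in\X\}$. Since $\Rad_m(\F)\le\sqrt m$, the choice $\w\equiv1$ in Definition~\ref{def:offset} gives at most $\sqrt n$. Now put $k=\lfloor n^{2/3}\rfloor$. Take $\x_t=e_t$, $\bmu_t=0$ and $\w_t=\sqrt k\,\ind{t\le k}$. The expert with coordinates $u_t=k^{-1/2}\ind{t\le k,\ \epsilon_t=1}$ shows that $\Off_n(\F)\ge k/4$. With Corollary~\ref{cor:rademacher} we obtain
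$$V_n(\F)=\Theta(n^{2/3}).$$
This rate was known up to logarithmic factors in the upper bound \cite{WHGS22}.

Next, let $\X=B_2$ be the unit ball of a Hilbert space, and let
\begin{align}
\label{eq:ball}
\F=\big\{x\mapsto(1+\inner{u,x})/2:\ u\in B_2\big\}.
\end{align}
Regret $O(\sqrt{n\log n})$ was obtained in \cite{RS15} with a self-concordant barrier, and the entropy bound of \cite{JPR25} gives $\sqrt n$ up to logarithmic factors. For this class a direct argument gives the leading constant.

\begin{theorem}
\label{thm:ball}
The class \eqref{eq:ball} satisfies $V_n(\F)\le\sqrt n$ in every dimension. If the dimension is at least $n$, then $V_n(\F)\ge\sqrt n-1/2$.
\end{theorem}

The proof uses the potential $\sqrt{m+\|\vartheta\|^2}$, which comes from the minimax analysis of linear losses on the ball \cite{ABRT08}.

\section{A Lower Bound}
\label{sec:lower}

We now prove the left inequality of Theorem~\ref{thm:main}. Repeating a context in blocks is a standard device for lower bounds; see \cite{RS14,JPR25}. Here we convert each block into one nearly fair sign.

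\begin{lemma}
\label{lem:lower}
Under stable constraints, $\Off_n(\F)\le32V_n(\F)$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:lower}}]
First fix $\mu\in[0,1]$ and $w\ge0$ with $w\mu(1-\mu)\le1$. Let $k=\lfloor w/4\rfloor+1$, and consider a block of $k$ independent Bernoulli$(a)$ bits. If $\mu\le1/2$, let $\chi$ indicate that the block contains a one, and put $A(a)=1-(1-a)^k$. If $\mu>1/2$, let $\chi$ indicate that all bits are ones, and put $A(a)=a^k$. In both cases $\En\chi=A(a)$, and on $[0,1]$ we have $|A'|\le k$ and $|A''|\le k(k-1)$. Since $(k-1)\min\{\mu,1-\mu\}\le1/2$, Bernoulli's inequality gives $A'(\mu)\ge k/2$. Define
$$\zeta=\frac{w(\chi-A(\mu))}{A'(\mu)},\qquad g=\En\zeta,\qquad Z=w(a-\mu).$$
The bounds on $A$ imply
$$|\zeta|\le8,\qquad|g|\le2|Z|,\qquad|g-Z|\le w(k-1)(a-\mu)^2\le Z^2/4.$$
Given the block, draw a sign with conditional mean $\zeta/16$. This rule does not depend on $a$. The sign equals $\epsilon\in\{\pm1\}$ with probability $(1+\epsilon g/16)/2$. Since $\log(1+s)\ge s-s^2$ for $|s|\le1/2$,
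\begin{align}
\label{eq:block}
\log\Big(1+\frac{\epsilon g}{16}\Big)\ge\frac1{16}\Big(\epsilon g-\frac{g^2}{16}\Big)\ge\frac1{16}\Big(\epsilon Z-\frac{Z^2}2\Big).
\end{align}

Now fix trees $\x,\bmu,\w$ as in Definition~\ref{def:offset}. Nature plays $n$ blocks. Block $t$ repeats the context $\x_t(\epsilon)$ and produces the sign $\epsilon_t$ by the above rule, with $\mu=\bmu_t(\epsilon)$ and $w=\w_t(\epsilon)$. The blocks use at most $n+n/4$ rounds, and Nature repeats the last context until round $2n$. By stability, both halves of this context sequence are admissible. Running an optimal forecaster separately on the two halves therefore gives regret at most $2V_n(\F)$.

Let $P_f$ be the joint law of bits and signs when the bits are drawn according to $f$. Let $Q$ be their law when the bits are drawn according to the forecaster. The two laws use the same rule for the signs, so $P_f\le e^{2V_n(\F)}Q$ pointwise. Summing out the bits and applying \eqref{eq:block},
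$$2^{-n}\exp\Big(\frac1{16}\sum_{t=1}^n\big[\epsilon_tZ_t(f)-\tfrac12Z_t(f)^2\big]\Big)\le P_f(\epsilon)\le e^{2V_n(\F)}Q(\epsilon).$$
Take the supremum over $f$, sum over $\epsilon$, and apply Jensen's inequality.
\end{proof}

\section{Discussion and Open Questions}

Any characterization of $V_n$ up to constant factors also determines sequential Rademacher complexity up to constant factors. Indeed, for a bounded class $\mathcal H$ and fixed $n$, identity \eqref{eq:shtarkov} gives $V_n(1/2+\varepsilon\mathcal H)/\varepsilon\to2\Rad_n(\mathcal H)$ as $\varepsilon\downarrow0$. Theorem~\ref{thm:main} says that a quadratic offset and the weights \eqref{eq:weights} are all that has to be added.

Several questions remain. Our proof gives $C<2^{101}$ in Theorem~\ref{thm:main}, and a better choice of tests should give a far smaller constant. The upper bound does not provide an efficient forecaster, and it would be useful to turn Lemma~\ref{lem:simulation} into an algorithmic reduction to weighted least squares. Finally, we do not know an analogue of Theorem~\ref{thm:main} for large alphabets with constants independent of the alphabet size.

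\appendix

\section{Proofs}

\begin{proof}[\textbf{Proof of \eqref{eq:shtarkov}}]
For a complete history $h$, let $G(h)=\sup_f\prod_tf(x_t)[y_t]$. For a history of length $t-1<n$, let $G(h)=\sup_{x\in\X_t(h)}\sum_yG(h,x,y)$. Unrolling the recursion gives $G(\emptyset)=\sup_\x S(\F,\x)$. The forecaster that predicts in proportion to $G(h,x,\cdot)$ assigns to $y$ a probability of at least $G(h,x,y)/G(h)$ whenever $G(h,x,y)>0$. By telescoping, its regret is at most $\log G(\emptyset)$. Conversely, on a fixed consistent tree the probabilities that a forecaster assigns to the paths sum to one. A regret bound $R$ therefore implies $S(\F,\x)\le e^R$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:epochs}}]
Write $\Off=\Off_n(\F)$, and note that $\Off\ge0$. By stability, the contexts visited by a walk on a consistent tree form a sequence in $\cS$.

Suppose first that $T\le n$ always. Pad the walk to exactly $n$ steps with zero weights and multipliers, repeating the last node (or the root, if there is none). The weights sum to at most $n$. Conditionally on the whole underlying outcome, draw independent signs $\epsilon_i$ with means $\xi_i$. By Jensen's inequality, replacing $\xi_i$ with $\epsilon_i$ does not decrease the value. Given $\G_{i-1}$ and $\epsilon_{1:i-1}$, the triple $(x_i,\mu_i,w_i)$ is known and $\epsilon_i$ is fair. Backward induction therefore bounds the value by
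$$\sup_{x_1,\mu_1,w_1}\En_{\epsilon_1}\cdots\sup_{x_n,\mu_n,w_n}\En_{\epsilon_n}\ \sup_{f\in\F}\sum_{i=1}^n\big[\epsilon_iZ_i(f)-\tfrac12Z_i(f)^2\big],$$
where the choices obey the constraints and \eqref{eq:weights}. This quantity equals $\Off$.

Next consider a single step with a fixed weight $w>n$. With $\lambda=n/w<1$ we have $\lambda(\xi Z-Z^2/2)\le\xi\lambda Z-(\lambda Z)^2/2$. The right side corresponds to a step of weight $n$. So the value of the original step is at most $(w/n)\Off$.

Now split a general walk into epochs. A step opens a new epoch if it is the first step, or if adding it to the current epoch would make the duration of that epoch exceed $n$. Each epoch either has duration at most $n$ or is a single step of weight greater than $n$. Two consecutive epochs have total duration greater than $n$, so there are at most $1+2T/n$ epochs.

Whether an epoch opens at step $i$, and of which kind it is, is determined by $\G_{i-1}$. Conditionally on this information, the epoch is a walk of one of the two kinds above. Bounding the supremum of the sum by the sum of the suprema over epochs, we find that the value is at most
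$$\Off\,\En\Big[1+\frac{2T}n+\sum_{i\le N}\frac{w_i}n\ind{w_i>n}\Big]\le\Off\Big(1+\frac{3\En T}n\Big).$$
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:simulation}}]
We may assume $p\le1/2$. Otherwise, take the construction for $1-p$, negate the slopes and flip the output. Put $K=2^{18}$, $\kappa=2^{-7}$ and $J=\lfloor\log_4(1/p)\rfloor$, so that $\theta=3/(32K)$.

\medskip\noindent\emph{The tests.}
\begin{itemize}
\item Test $0$ is chosen with probability $p/2$. It has $m=1$, $q=3/4$ and $v=1/(Kp)$, and it outputs $B_1$.
\item For $1\le j\le J$, test $j$ is chosen with probability $\kappa2^jp/2$. It has $m=2j$, $q=1/2$ and $v=4^{-j}/(Kp)$. It outputs $1$ exactly when all its coins agree.
\end{itemize}
These tests have total probability at most $p/2+\kappa\sqrt p\le1-p$. They output $1$ with total probability at most $(p/2)(3/4+2\kappa)\le p$. We can therefore divide the remaining probability between two tests with $m=0$, $v=0$ and constant outputs, in such a way that $\PP(Y=1)=p$.

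All slopes are at most $1/p$. Test $0$ costs at most $1/p$. Since $4^{-j}/p\ge1$, test $j\ge1$ costs at most $2j4^{-j}/p\le1/p$. Hence $\En\tau\le1/2+\kappa\sum_jj2^{-j}\le1$.

\medskip\noindent\emph{The expected scores.}
Fix $a\in[0,1]$, and put $s=(a-p)/p$ and $z=s/K$. Then $-1/K\le z\le1/p$. Let $r_j(z)$ be the probability that test $j$ outputs $1$ when the log-odds of its coins are shifted by $4^{-j}z$. The discounts are $k_0=e^{-\eta z^2}$ and $k_j=\exp(-2j\eta16^{-j}z^2)$ for $j\ge1$. By \eqref{eq:score},
$$\En\big[\ind{Y=y}\Lambda(a)\big]=p[y]+\frac p2\,G_y,$$
where
\begin{align}
\label{eq:G}
G_1=\big[r_0(z)k_0-r_0(0)\big]+\kappa\sum_{j=1}^J2^j\big[r_j(z)k_j-r_j(0)\big],
\end{align}
and $G_0$ is the same expression with each $r_j$ replaced by $1-r_j$. Let $\varphi(z)=\min\{z^2,|z|\}$.

We have $r_0(z)=3e^z/(1+3e^z)$, so $r_0(0)=3/4$, $r_0'(0)=3/16$ and $r_0''=-r_0(1-r_0)(2r_0-1)$. On $[-1/K,1]$ the function $r_0$ takes values in $[0.7,0.9]$, and hence $-1/8\le r_0''\le-1/16$ there. Also, $r_0$ is concave on $[0,\infty)$. It follows that
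\begin{align}
\label{eq:r0}
r_0(z)-\frac34\le\frac{3z}{16}-\frac{\varphi(z)}{32},\qquad\text{and}\qquad r_0(z)-\frac34\ge\frac{3z}{16}-\frac{z^2}{16}\quad\text{if }z\le1.
\end{align}

For $j\ge1$, the function $r_j$ is even and $r_j(0)=2\cdot4^{-j}$. Let $X$ be the number of ones among $2j$ independent coins with common log-odds $t$. For any event $E$, the second derivative of its probability in $t$ is $\En[{\bf 1}_E((X-\En X)^2-\mathrm{Var}X)]$, whose absolute value is at most $\mathrm{Var}X\le j/2$. Thus $|r_j(z)-r_j(0)|\le j16^{-j}z^2/4$. Moreover, $1-k_j\le2j\eta16^{-j}z^2$. So the $j$th bracket in $G_0$ or $G_1$ has absolute value at most
$$\min\{1,\ j16^{-j}z^2\}\le j4^{-j}\varphi(z).$$
The terms with $j\ge1$ therefore contribute at most $2\kappa\varphi(z)=\varphi(z)/64$ in absolute value. Finally, $1-k_0\le\min\{1,\eta z^2\}\le\varphi(z)/64$. Altogether,
\begin{align}
\label{eq:Gapprox}
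G_0\ge-\Big(r_0(z)-\frac34\Big)-\frac{\varphi(z)}{32},\qquad G_1\ge\Big(r_0(z)-\frac34\Big)-\frac{\varphi(z)}{32}.
\end{align}

\medskip\noindent\emph{The output $y=0$.}
By \eqref{eq:r0} and \eqref{eq:Gapprox}, $G_0\ge-3z/16$. Hence
$$1-p+\frac p2G_0\ge(1-\theta)(1-p)+\theta(1-a)\ge(1-p)^{1-\theta}(1-a)^\theta.$$

\medskip\noindent\emph{The output $y=1$.}
Let $L_t(s)=((1+s)^t-1)/t$, which is nondecreasing in $t>0$. The required inequality is equivalent to
\begin{align}
\label{eq:goal}
\frac{16K}3\,G_1\ge L_\theta(s).
\end{align}
If $z\le1$, then \eqref{eq:r0} and \eqref{eq:Gapprox} give $G_1\ge\frac3{16}(z-z^2/2)$. In this case $s\le K$, so $(1+\sqrt{1+s})^2\le2K$ and
$$\frac{16K}3G_1\ge s-\frac{s^2}{2K}\ge s-\frac{s^2}{(1+\sqrt{1+s})^2}=L_{1/2}(s)\ge L_\theta(s).$$

For $z>1$ we claim that $G_1\ge2^{-13}z^{1/4}$. Note that $\kappa\sum_{j\ge1}2^jr_j(0)\le1/64$. If $z\le2^{35}$, then $r_0(z)\ge r_0(1)>0.89$ and $1-k_0\le1/64$. By \eqref{eq:G},
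$$G_1\ge0.14-\frac1{32}\ge\frac1{16}\ge2^{-13}z^{1/4}.$$
If $z>2^{35}$, choose $j$ with $2\le4^{-j}z<8$. Since $z\le1/p$, we have $1\le j\le J$. Each shifted coin of test $j$ equals one with probability at least $1/(1+e^{-2})>0.88$. Therefore
$$2^jr_j(z)k_j\ge\big(2\cdot0.88^2e^{-128\eta}\big)^j\ge2^{j/2}\ge(z/8)^{1/4}\ge2^8.$$
The negative terms in \eqref{eq:G} total at most $3/4+1/64<1$. Hence $G_1\ge\kappa(z/8)^{1/4}-1\ge\frac\kappa2(z/8)^{1/4}$, and the claim follows.

Since $K^{3/4}>2^{13}$, the claim gives $\frac{16K}3G_1\ge4s^{1/4}\ge L_{1/4}(s)\ge L_\theta(s)$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:reduction}}]
Write $S=S(\F,\x)$ and $\beta=R/(2\eta n)$. We must show that $\theta\log S\le5\beta n$. If $\beta>1/2$, this follows from $S\le2^n$. Assume $\beta\le1/2$.

\medskip\noindent\emph{Simulation.}
Let $P_f(y)=\prod_tf(\x_t(y))[y_t]$, and let $P^*(y)=\sup_fP_f(y)/S$, which is a probability distribution. Let $p_t(y)$ be the projection of $P^*(y_t=1\mid y_{1:t-1})$ onto $[\beta,1-\beta]$, with the value $1/2$ after a prefix of probability zero. The projection leaves each conditional probability at least $1-\beta\ge e^{-2\beta}$ times its original value. Thus
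$$P(y):=\prod_tp_t(y)[y_t]\ge e^{-2\beta n}P^*(y).$$

Generate a path $Y$ as follows. In round $t$, draw the random test of Lemma~\ref{lem:simulation} for the center $p_t(Y)$, toss its coins, and let $Y_t$ be its output. Let $\tau_t$ be its cost and $\Lambda_t$ its score function. Denote by $\PP$ the law of all tests and coins; it lives on a finite set. Put
$$\Lambda_f=\prod_{t=1}^n\Lambda_t\big(f(\x_t(Y))\big),\qquad\Lambda^*=\sup_{f\in\F}\Lambda_f\in(0,\infty).$$
Applying Lemma~\ref{lem:simulation} in each round gives $\En_\PP[\ind{Y=y}\Lambda_f]\ge P(y)^{1-\theta}P_f(y)^\theta$ for every $f$ and $y$. Consequently,
\begin{align}
\label{eq:sim}
\En_\PP\Lambda^*\ge\sum_yP(y)^{1-\theta}\big(SP^*(y)\big)^\theta\ge e^{-2\beta n}S^\theta.
\end{align}

\medskip\noindent\emph{Change of measure.}
We use the Gibbs variational formula and the chain rule, as in Marton's approach to concentration \cite{Mar86}. Let $\QQ$ have density $\Lambda^*/\En_\PP\Lambda^*$ with respect to $\PP$. Then
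$$\log\En_\PP\Lambda^*=\En_\QQ\log\Lambda^*-\mathrm{KL}(\QQ\,\|\,\PP).$$
Number all the coins $B_1,\ldots,B_N$ in the order in which they are tossed. Let $\G_{i-1}$ be generated by everything drawn before the $i$th coin, or by the whole outcome if $N<i$. Let $q_i$ and $b_i$ be the conditional means of $B_i$ given $\G_{i-1}$ under $\PP$ and $\QQ$, respectively. Let $D_t$ be the relative entropy of the conditional law of the $t$th test under $\QQ$, given the earlier rounds, with respect to that under $\PP$. With $\kl$ denoting binary relative entropy, the chain rule reads
$$\mathrm{KL}(\QQ\,\|\,\PP)=\En_\QQ\sum_{i\le N}\kl(b_i\|q_i)+\En_\QQ\sum_{t=1}^nD_t.$$

Suppose coin $i$ is tossed in round $t$ by a test of slope $v$. Assign to it the node $Y_{1:t-1}$ and
$$\mu_i=p_t(Y),\qquad w_i=2\eta|v|,\qquad\xi_i=\mathrm{sign}(v)(B_i-b_i).$$
The bound on slopes in Lemma~\ref{lem:simulation} gives $w_i\mu_i(1-\mu_i)\le1$. Under $\QQ$, these steps form a walk on $\x$, with duration $T\le\sum_t\tau_t$.

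For every real $u$ we have $b_iu-\log(1-q_i+q_ie^u)\le\kl(b_i\|q_i)$. Taking $u=v(f(x_i)-\mu_i)$,
$$B_iu-\eta u^2-\log(1-q_i+q_ie^u)-\kl(b_i\|q_i)\le(B_i-b_i)u-\eta u^2=\frac1{2\eta}\Big[\xi_iZ_i(f)-\tfrac12Z_i(f)^2\Big].$$
Sum over $i$, take the supremum over $f$, and take the expectation under $\QQ$. The $\kl$ terms do not depend on $f$, so the hypothesis on walks yields
$$\log\En_\PP\Lambda^*\le\frac R{2\eta}\Big(1+\frac{\En_\QQ T}n\Big)-\En_\QQ\sum_tD_t\le\beta n+\En_\QQ\sum_t(\beta\tau_t-D_t).$$
Since $p_t\in[\beta,1-\beta]$, Lemma~\ref{lem:simulation} gives $\beta\tau_t\le1$. Conditionally on the earlier rounds, the variational formula therefore implies
$$\beta\En_\QQ\tau_t-D_t\le\log\En_\PP e^{\beta\tau_t}\le\log(1+2\beta\En_\PP\tau_t)\le2\beta.$$
Thus $\log\En_\PP\Lambda^*\le3\beta n$. Together with \eqref{eq:sim}, this gives $\theta\log S\le5\beta n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:chaining}}]
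We treat the two bounds together. For \eqref{eq:chain_sq}, let $I=[0,1]$, $d=d_\sq$ and $L=1$. For \eqref{eq:chain_delta}, let $I=[\delta,1-\delta]$, $d(a,b)=|a-b|$ and $L=\delta^{-1/2}$. Write $H$ for the corresponding entropy. In both cases, covers may be taken to be $I$-valued, and on $I$ we have $|a-b|\le2d(a,b)$ and $d_\sq\le Ld$.

Fix a walk on $\x$. Let $\phi_i(a)$ be the projection of $w_i(a-\mu_i)$ onto $[-1,1]$. Since $\xi Z-Z^2/2=\xi^2/2-(Z-\xi)^2/2$ and $|\xi_i|\le1$, replacing $Z_i(f)$ with $g_i=\phi_i(f(x_i))$ does not decrease any term of the value. The map $\phi_i$ is $w_i$-Lipschitz, and
\begin{align}
\label{eq:lip}
|\phi_i(a)-\phi_i(b)|^2\le12\,w_i\,d_\sq(a,b)^2.
\end{align}
To see \eqref{eq:lip}, assume $w_i>0$ and, by symmetry, $\mu_i\le1/2$. Then $\mu_i\le2/w_i$, so $\phi_i$ is constant above $3/w_i$. Hence $t\mapsto\phi_i(t^2)$ has Lipschitz constant at most $2w_i\sqrt{3/w_i}$.

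For a finite family $\mathcal A$ of predictable sequences and $\lambda>0$, Hoeffding's lemma and Jensen's inequality give
\begin{align}
\label{eq:max}
\En\max_{h\in\mathcal A}\sum_{i\le N}\Big[\xi_ih_i-\frac\lambda2h_i^2\Big]\le\frac{\log|\mathcal A|}\lambda.
\end{align}

Let $\gamma_j=2^{-j}\gamma$, and let $M\ge0$ be the least integer with $\gamma_M\le4\alpha$. Take a smallest $\gamma_j$-cover for each $j\le M$. The nodes of the walk lie on one path. So for each $f$ and each outcome, the $j$th cover contains a tree whose values $v_i^j$ at these nodes satisfy $d(v_i^j,f(x_i))\le\gamma_j$.

We modify the coarsest approximation. Replace $v_i^0$ with the point of $\{a\in I:d(a,v_i^0)\le\gamma\}$ that is nearest to $\mu_i$. For a fixed tree of the cover, this operation is predictable. Afterwards, $d(v_i^0,f(x_i))\le2\gamma$ and $|v_i^0-\mu_i|\le|f(x_i)-\mu_i|$. With $g_i^j=\phi_i(v_i^j)$ we have $|g_i^0|\le|g_i|$, and therefore
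$$\sum_i\big[\xi_ig_i-\tfrac12g_i^2\big]\le\sum_i\big[\xi_ig_i^0-\tfrac12(g_i^0)^2\big]+\sum_{j=1}^M\sum_i\xi_i(g_i^j-g_i^{j-1})+\sum_i|g_i-g_i^M|.$$
By \eqref{eq:max}, the expected supremum of the first sum is at most $H(\gamma)$. The last sum is at most $4\gamma_M\sum_iw_i\le16\alpha T$.

The sequence $g^j-g^{j-1}$ belongs to a fixed family of at most $e^{2H(\gamma_j)}$ predictable sequences. Since $d(v_i^j,v_i^{j-1})\le5\gamma_j$, inequality \eqref{eq:lip} bounds its sum of squares by $300L^2\gamma_j^2T$. By \eqref{eq:max}, the $j$th link contributes at most
$$\inf_{\lambda>0}\Big\{\frac{2H(\gamma_j)}\lambda+150\lambda L^2\gamma_j^2\,\En T\Big\}\le150L\gamma_j\sqrt{nH(\gamma_j)}\,\Big(1+\frac{\En T}n\Big).$$
If $M\ge1$, then $\gamma_{M+1}>\alpha$, so $\sum_{j=1}^M\gamma_j\sqrt{H(\gamma_j)}\le2\int_\alpha^\gamma\sqrt{H(\rho)}\,d\rho$. The hypothesis of Lemma~\ref{lem:reduction} therefore holds with
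$$R=H(\gamma)+16n\alpha+300L\sqrt n\int_\alpha^\gamma\sqrt{H(\rho)}\,d\rho.$$
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:rademacher}}]
Fix trees as in Definition~\ref{def:offset}. At most $n/W$ rounds have $\w_t>W$, and each contributes at most $1/2$. In the other rounds, drop the offset. The terms $\epsilon_t\w_t\bmu_t$ do not depend on $f$ and have conditional mean zero. Writing $\w_t\ind{\w_t\le W}=\int_0^W\ind{s<\w_t\le W}\,ds$, we bound the contribution of these rounds by
$$\int_0^W\En\sup_{f\in\F}\sum_{t=1}^n\ind{s<\w_t\le W}\,\epsilon_tf(\x_t(\epsilon))\,ds.$$
For a fixed $s$, the indicator predictably selects at most $m=\min\{n,\lfloor n/s\rfloor\}$ rounds. Extend the selected contexts to an admissible sequence of length $m$, with fresh signs. By Jensen's inequality, this does not decrease the expectation. Each sign is fair given its context and the earlier contexts and signs, so backward induction bounds the integrand by $\Rad_m(\F)$. Now apply Theorem~\ref{thm:main}. For the last claim, take $W=n^{1/(q+1)}$.
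\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ball}}]
For a vector $\vartheta$, let
$$U_m(\vartheta)=\sup_\x\En\sup_{u\in B_2}e^{\inner{\vartheta,u}}\prod_{t=1}^m\big(1+\epsilon_t\inner{u,\x_t(\epsilon)}\big).$$
By \eqref{eq:shtarkov}, $V_n(\F)=\log U_n(0)$. Orthonormal contexts $e_t$ and the expert $u=n^{-1/2}\sum_t\epsilon_te_t$ give $V_n(\F)\ge n\log(1+n^{-1/2})\ge\sqrt n-1/2$.

For the upper bound, fix $c>0$. We show by induction on $m$ that
$$U_m(\vartheta)\le\exp\sqrt{m+c+\|\vartheta\|^2}\qquad\text{for all }\vartheta.$$
Letting $c\downarrow0$ then proves the theorem. The case $m=0$ holds because $U_0(\vartheta)=e^{\|\vartheta\|}$.

Let $m\ge1$, and let $x$ be the root of the tree. Put $r=\sqrt{m-1+c+\|\vartheta\|^2}$, and write $\inner{\vartheta,x}=r\cos\alpha$ with $0<\alpha<\pi$. For every $s>0$,
$$1+\inner{u,x}\le s^{-1}e^{s-1+s\inner{u,x}}.$$
Apply the induction hypothesis at $\vartheta+sx$ and use $\|x\|\le1$. The branch $\epsilon_1=1$ contributes at most
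$$\frac1{2s}e^{s-1+D},\qquad D=\sqrt{r^2+2sr\cos\alpha+s^2}.$$
Define $\omega\in(0,\pi)$ by $(s+r\cos\alpha,\ r\sin\alpha)=D(\cos\omega,\sin\omega)$. Then $D=s\cos\omega+r\cos(\omega-\alpha)$. The continuous function $s\mapsto s(1+\cos\omega)$ tends to $0$ as $s\downarrow0$ and to $\infty$ as $s\to\infty$. Choose $s$ so that it equals $1$, and write $\omega=\alpha+2\psi$. The contribution is then at most
\begin{align*}
\cos^2(\omega/2)\,e^{r\cos2\psi}&=e^r\cos^2\Big(\frac\alpha2+\psi\Big)e^{-2r\sin^2\psi}\\
&\le e^r\,\frac{\big(\cos\frac\alpha2\cos\psi-\sin\frac\alpha2\sin\psi\big)^2}{\cos^2\psi+(1+2r)\sin^2\psi}\le e^r\Big(\cos^2\frac\alpha2+\frac{\sin^2\frac\alpha2}{1+2r}\Big),
\end{align*}
by $e^{-t}\le1/(1+t)$ and the Cauchy--Schwarz inequality. The branch $\epsilon_1=-1$ obeys the same bound with $\pi-\alpha$ in place of $\alpha$. Adding the two bounds gives
$$U_m(\vartheta)\le e^r\Big(1+\frac1{1+2r}\Big)\le e^{\sqrt{r^2+1}},$$
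because $\sqrt{r^2+1}-r=1/(r+\sqrt{r^2+1})\ge1/(1+2r)$. This completes the induction.
\end{proof}

\end{document}
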